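# A short proof of the Novotný–Pokorný existence theorem for compressible multicomponent fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that compressible mixtures with one velocity have global finite-energy weak solutions when the pressure grows at least like the power 9/5 of the density. The construction limits the rate of compression by a constraint $\operatorname{div}u\ge-\ell$. It needs neither artificial diffusion nor artificial pressure. The pressure need only be continuous and satisfy a one-sided condition on each ray. The existence theorems of Novotný–Pokorný and Wen follow.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain, $Q=(0,T)\times\Omega$, $\mu>0$ and $\nu:=2\mu+\lambda>0$. We seek partial densities $U=(U_1,\dots,U_m)$, with total density $\rho=\sum U_i$, and a velocity $u$ vanishing on $\partial\Omega$, such that
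$$\partial_tU_i+\operatorname{div}(U_iu)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(U)=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u .$$

The vector $U$ takes values in a closed convex cone $\{0\}\ne\mathcal C\subset[0,\infty)^m$. We write $V\in[0,\infty)^m$ as $V=rc$, where $r=\sum V_i$ and $c$ is the vector of mass fractions. Put $\Sigma=\mathcal C\cap\{r=1\}$. We assume:

**(A)** $P:\mathcal C\to[0,\infty)$ is continuous, $P(0)=0$, and $P(rc)\ge C^{-1}r^{9/5}-C$.

**(B)** For each $c\in\Sigma$ there is $\kappa\ge0$ such that $r\mapsto P(rc)+\kappa\,\dfrac r{1+r}$ is nondecreasing.

No uniformity in $c$ is required in (B). By (A), the free energy
$$H(rc)=r\int_1^r\frac{P(zc)}{z^2}\,dz,\qquad H(0)=0,$$
is continuous and satisfies $H\ge C^{-1}r^{9/5}-C$. The viscous form
$$a(u,\varphi)=\int_\Omega\mu\nabla u:\nabla\varphi+(\mu+\lambda)\operatorname{div}u\operatorname{div}\varphi=\int_\Omega\mu\operatorname{curl}u\cdot\operatorname{curl}\varphi+\nu\operatorname{div}u\operatorname{div}\varphi$$
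is coercive on $H^1_0=H^1_0(\Omega;\mathbb R^3)$. We abbreviate $L^p(0,T;X)$ to $L^pX$, and $C_w$ denotes weak continuity in time.

For data $(U_0,u_0)$, the continuity equations mean
$$\iint_QU(\partial_t\psi+u\cdot\nabla\psi)+\int_\Omega U_0\psi(0)=0\qquad\text{for all }\psi\in C^1_c([0,T)\times\mathbb R^3).\tag{1}$$
Define the momentum residual and the energy by
$$\mathcal M(\varphi)=\iint_Q\big[\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+P(U)\operatorname{div}\varphi\big]-\int_0^Ta(u,\varphi)+\int_\Omega\rho_0u_0\cdot\varphi(0),$$
$$\mathcal E(\tau)=\int_\Omega\big(\tfrac12\rho|u|^2+H(U)\big)(\tau)+\int_0^\tau a(u,u),\qquad E_0=\int_\Omega\tfrac12\rho_0|u_0|^2+H(U_0).$$

**Theorem.** *Assume (A) and (B). Let $U_0:\Omega\to\mathcal C$ and $u_0$ be measurable, with $E_0<\infty$. Then there are $U\in C([0,T];L^1(\Omega;\mathcal C))$ and $u\in L^2H^1_0$ such that (1) holds, $P(U)(1+\rho)^{1/5}\in L^1(Q)$, and*
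$$\mathcal M(\varphi)=0\ \text{ for all }\varphi\in C^1_c([0,T)\times\Omega;\mathbb R^3),\qquad \mathcal E(\tau)\le E_0\ \text{ for a.e. }\tau .$$

Section 5 deduces the main theorem of Novotný and Pokorný [NP, Theorem 1] with all its conclusions. It also deduces their theorems for many species and for the algebraic pressure closure. One integrability assertion in the last of these needs a correction, which we give there.

### Previous results

The theory for one fluid is due to P.-L. Lions [PLL] for exponents $\gamma\ge9/5$ and to Feireisl, Novotný and Petzeltová [FNP] for $\gamma>3/2$. Feireisl [Fe] allowed non-monotone pressures.

Maltese et al. [M+] treated a transported entropy. Vasseur, Wen and Yu [VWY] treated $P=U_1^\gamma+U_2^\beta$ with $\gamma>9/5$, by proving compactness of the mass fractions. Novotný and Pokorný [NP] reached general pressures and $\gamma\ge9/5$, assuming that one density dominates the others. Wen [W] removed the domination for two specific pressure laws with both exponents at least $9/5$. Wen's construction is still the one used in recent work [BZ].

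The proofs in [VWY, NP, W] have three approximation levels: Galerkin, artificial diffusion and artificial pressure. They carry out the pressure estimate, the effective viscous flux argument and the compactness of the mass fractions twice. Constructions without artificial diffusion are given in [CMZ] for one fluid and in [CMP] for a simplified model. These use several regularizations and the Bresch–Jabin weights.

### What is new

1. **The approximation.** We keep the continuity equations exact and confine the velocity to a convex set on which $\operatorname{div}u\ge-\ell$. The Galerkin problem is an ordinary differential equation, and an $L^2$ Gronwall estimate gives its convergence. Only one further limit is needed, so each of the three arguments above is used once. No parabolic theory or derivative of $P$ enters.
2. **The mass fractions.** Conservation of $\int|U|$ forces the Young measure of the densities onto a ray. This replaces the transport theory for $U_2/U_1$ and the estimates for freezing that ratio in the pressure.
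3. **The endpoint $9/5$.** Dominated convergence replaces the oscillation defect measure, and the extra hypothesis of [NP] at this exponent disappears.

The pressure estimate, the effective viscous flux and the use of $r\log r$ come from [PLL, FNP, Fe]; we prove the versions we need. Young measures were used for density oscillations in [Hi]. Item 2 combines the conservation idea of [VWY] with a strict convexity argument in the style of Reshetnyak [Re]. A bound on $\operatorname{div}u$ appears as a constitutive law in [FLM] and as an approximation for non-Newtonian fluids in [BBS]. Penalization by a projection is classical [JLL], and the time regularization in Section 3 is that of Landes [La].

## 2. Two lemmas

Functions on $\Omega$ are extended by zero, and $\eta_h$ is a standard mollifier in $x$ of radius $h$. Besides textbook functional analysis and the Sobolev and Hardy inequalities, we use four facts. Here $1<p<\infty$.

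* **Commutator lemma** [DL]. If $f\in L^2(Q)$ and $u\in L^2H^1_0$, then $\operatorname{div}((\eta_h*f)u)-\eta_h*\operatorname{div}(fu)\to0$ in $L^1((0,T)\times\mathbb R^3)$.
* **Bogovskii operator** [FN, Theorem 10.11]. There is a linear map $\mathcal B$ from mean-zero functions in $C_c^\infty(\Omega)$ to $C_c^\infty(\Omega;\mathbb R^3)$ with
$$\operatorname{div}\mathcal Bf=f,\qquad\|\mathcal Bf\|_{W^{1,p}}\le C_p\|f\|_p,\qquad\|\mathcal B\operatorname{div}F\|_p\le C_p\|F\|_p\quad(F\in C_c^\infty(\Omega;\mathbb R^3)).$$
By Baire's theorem, functions with a common compact support have images with a common compact support.
* **Calderón–Zygmund theorem.** If $\Delta^{-1}$ is convolution with the Newtonian kernel $\Gamma$, then $\partial_i\partial_j\Delta^{-1}$ is bounded on $L^p(\mathbb R^3)$.
* **Young measures** [Ba]. If $U_n$ is bounded in $L^1(Q;\mathcal C)$, there are a subsequence and probability measures $\sigma_{t,x}$ on $\mathcal C$ such that $f(U_n)\rightharpoonup\int f\,d\sigma_{t,x}$ in $L^1(Q)$ whenever $f$ is continuous and $f(U_n)$ is equi-integrable. If almost all $\sigma_{t,x}$ are Dirac masses, the subsequence converges in measure.

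For a function $b$ on $[0,\infty)^m$ put $b^\sharp(V)=V\cdot\nabla b(V)-b(V)$. Call $b$ *admissible* if it is $C^1$ away from $0$, its gradient is bounded on $\{r\ge1\}$, and $b,b^\sharp$ extend continuously by $0$ at the origin. If $b=\chi(c)\beta(r)$, then $b^\sharp=\chi(c)(r\beta'-\beta)$.

**Lemma 1 (DiPerna–Lions renormalization).** *Let $U\in L^2(Q;\mathcal C)$ and $u\in L^2H^1_0$ satisfy (1), with $U_0\in L^1$. Then $U\in C([0,T];L^1)$. For admissible $b$,*
$$\partial_tb(U)+\operatorname{div}(b(U)u)=-b^\sharp(U)\operatorname{div}u\quad\text{in }\mathcal D'((0,T)\times\mathbb R^3),$$
$$\int_\Omega b(U(\tau))=\int_\Omega b(U_0)-\int_0^\tau\!\!\int_\Omega b^\sharp(U)\operatorname{div}u\quad\text{for all }\tau.\tag{2}$$

*Proof.* The function $U^h=\eta_h*U$ starts from $\eta_h*U_0$ and solves the continuity equations with an error tending to $0$ in $L^1$. Multiply the equation for $U_i^h-U_i^{h'}$ by its sign and integrate. This shows that $U^h$ is Cauchy in $C([0,T];L^1)$.

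If $b$ vanishes near $0$, then $\nabla b$ is bounded. Apply the chain rule to $b(U^h)$ and let $h\to0$, using also $U^h\to U$ in $L^2$. For general $b$, use $b_\delta=\zeta(r/\delta)b$, where $\zeta$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. Then $b_\delta\to b$ and $b_\delta^\sharp\to b^\sharp$ uniformly. ∎

By Hölder's inequality and $H^1_0\subset L^6$, a bound on $\mathcal E$ gives bounds on
$$\rho\in L^\infty L^{9/5},\qquad u\in L^2H^1_0,\qquad\rho u\in L^\infty L^{9/7}\cap L^2L^{18/13},\qquad\rho|u|^2\in L^1L^{9/8}.\tag{3}$$
Fix a sequence $e_1,e_2,\dots$ that is dense in $C_c^\infty(\Omega;\mathbb R^3)$ for the $C^1$ norm.

**Lemma 2 (weak limits).** *Let $(U_n,u_n)$ satisfy (1), with $U_n$ valued in $\mathcal C$ and $U_{0,n}\to U_0$ in $L^1$. Suppose that $\mathcal E_n\le E_n$ a.e., where $E_n\to E<\infty$, that $P(U_n)$ is bounded in $L^1(Q)$, and that*
$$\mathcal M_n(\theta e_j)\le C_j\sup|\theta|\qquad(\theta\in C_c^\infty(0,T),\ n\ge j).$$
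*Then there are a subsequence and a solution $(U,u)$ of (1), with $U$ valued in $\mathcal C$, such that:*

1. *$u_n\rightharpoonup u$ in $L^2H^1_0$ and $U_n\to U$ in $C_w([0,T];L^{9/5})$;*
2. *$\rho_nu_n\to\rho u$ strongly in $L^2H^{-1}$ and weakly in $L^1(Q)$;*
3. *$\rho_n|u_n-u|^2\to0$ and $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$ in $L^1(Q)$;*
4. *if also $U_n\to U$ in measure, then $\mathcal E\le E$ a.e.*

*Proof.* Item 1 follows from (1), (3) and the Arzelà–Ascoli theorem. Both $L^{9/5}$ and $L^{9/7}$ embed compactly in $H^{-1}$. Thus $U_n\to U$ in $L^2H^{-1}$, and $U_n\otimes u_n\to U\otimes u$ weakly-$*$ in $L^\infty L^{9/7}$. This gives (1).

The hypothesis on $\mathcal M_n$ bounds $t\mapsto\int\rho_nu_n\cdot e_j$ in $BV(0,T)$. By Helly's theorem and a diagonal argument, $\rho_nu_n(t)\rightharpoonup\rho u(t)$ in $L^{9/7}$ for a.e. $t$. The compact embedding and dominated convergence give item 2.

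Consequently $\iint\rho_n|u_n|^2$, $\iint\rho_nu_n\cdot u$ and $\iint\rho_n|u|^2$ all tend to $\iint\rho|u|^2$, so $\iint\rho_n|u_n-u|^2\to0$. By Cauchy–Schwarz, $\rho_n(u_n\otimes u_n-u\otimes u)\to0$ in $L^1$, which proves item 3.

For item 4, integrate $\mathcal E_n\le E_n$ against a nonnegative test function of time. Then use item 3, Fatou's lemma for $H$, and weak lower semicontinuity of the dissipation. ∎

## 3. Approximate solutions

The construction rests on the closed convex set
$$K=\{w\in H^1_0:\ \|\nabla w\|_2\le1,\ \operatorname{div}w\ge-1\}.$$
A velocity in a multiple of $K$ keeps the densities bounded. On the other hand, all test functions needed in Section 4 take values in fixed multiples of $K$.

**Proposition 3.** *Assume (A). Let $U_0$ be $\mathcal C$-valued, with $\rho_0$ and $1/\rho_0$ bounded. Let $u_0\in C_c^\infty(\Omega;\mathbb R^3)$ and $\varepsilon>0$. Then there are $U\in L^\infty(Q;\mathcal C)$ and $u\in L^\infty H^1_0$ satisfying (1), $\mathcal E\le E_0+\varepsilon$ a.e., and*
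$$\mathcal M(\varphi)\le\varepsilon\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\Omega;\mathbb R^3)\text{ with }\varphi(t)\in K\text{ for all }t.\tag{4}$$

By mollification, (4) then also holds for $K$-valued $\varphi\in H^1(Q)$ with compact support in $Q$, because $\rho u$, $\rho u\otimes u$ and $P(U)$ belong to $L^2(Q)$.

*Proof.* Fix $\ell\ge1$ with $u_0\in\ell K$, and a smooth function $\tilde P$ with $|\tilde P-P|\le1/\ell$ on $\mathcal C$.

**Step 1. An ordinary differential equation.** Give $X_N=\operatorname{span}(u_0,e_1,\dots,e_N)$ an inner product whose norm satisfies $|w|_N\ge N\|w\|_{C^1}$. Let $\Pi$ be the nearest-point projection of $X_N$ onto $X_N\cap\ell K$. It is Lipschitz, and
$$(u-\Pi u,\,u-w)_N\ge|u-\Pi u|_N^2\qquad(u\in X_N,\ w\in X_N\cap\ell K).\tag{5}$$
We seek $u(t)\in X_N$, with $u(0)=u_0$, such that for all $\varphi\in X_N$
$$\int_\Omega\rho(\partial_tu+u\cdot\nabla u)\cdot\varphi+a(u,\varphi)-\int_\Omega\tilde P(U)\operatorname{div}\varphi+(u-\Pi u,\varphi)_N=0.\tag{6}$$
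Here $U$ is the $\mathcal C$-valued solution of (1) given by characteristics:
$$\partial_tY=u(t,Y),\qquad Y(0,y)=y,\qquad J=\det\nabla Y,\qquad U(t,Y)=U_0/J .$$

After the substitution $x=Y(t,y)$, the two integrals in (6) become
$$\int_\Omega\rho_0\,[(\partial_tu+u\cdot\nabla u)\cdot\varphi](Y)\,dy,\qquad\int_\Omega\tilde P(U_0/J)\,(\operatorname{div}\varphi)(Y)\,J\,dy .$$
The matrix multiplying $\partial_tu$ is positive definite when $Y$ is close to a diffeomorphism of $\overline\Omega$. We therefore have a locally Lipschitz ordinary differential equation for $(Y,u)$ in the Banach space $C^1(\overline\Omega;\mathbb R^3)\times X_N$. It has a local solution.

The mass fractions are constant along characteristics. Writing $U_0=\rho_0c_0$ and using $\partial_tJ=J(\operatorname{div}u)(Y)$, we get
$$\frac d{dt}\int_\Omega H(U)=\frac d{dt}\int_\Omega\rho_0\int_1^{\rho_0/J}\frac{P(zc_0)}{z^2}\,dz\,dy=-\int_\Omega P(U)\operatorname{div}u .$$
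So $\varphi=u$ in (6) gives
$$\mathcal E(\tau)+\int_0^\tau(u-\Pi u,u)_N=E_0+\int_0^\tau\!\!\int_\Omega(\tilde P-P)(U)\operatorname{div}u\le E_0+\frac{C_0}\ell.\tag{7}$$
Indeed, the penalty term is nonnegative by (5), so the equality bounds $\nabla u$ in $L^2$ uniformly, and the inequality follows. Here and below, $C_0$ denotes constants independent of $N$ and $\ell$.

All norms on $X_N$ are equivalent, so (7) bounds $\int\|u\|_{C^2}^2\,dt$. Hence $Y$ converges in $C^1$ to a diffeomorphism at the end of any existence interval in $[0,T]$, and $\rho$ stays bounded away from zero. Then (7) bounds $u$ and (6) bounds $\partial_tu$. The solution therefore extends to $[0,T]$. Call it $(U_N,u_N)$.

**Step 2. Bounds.** Taking $w=0$ in (5) and using (7) gives
$$\|u_N-\Pi u_N\|_{L^2C^1}\le C_0/N .$$
Since $\operatorname{div}\Pi u_N\ge-\ell$, we get $J\ge e^{-\ell T-C_0}$. Thus $U_N$ is bounded in $L^\infty(Q)$, uniformly in $N$.

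Let $\varphi\in C^1([0,T];X_N)$ be $K$-valued, with $\varphi(T)=0$. Integrate (6) by parts in time, and use (5) with $w=\ell\varphi$ together with (7):
$$\mathcal M_N(\varphi)=\int_0^T(u_N-\Pi u_N,\varphi)_N+\iint_Q(P-\tilde P)(U_N)\operatorname{div}\varphi\le\frac{C_0}\ell.\tag{8}$$
Lemma 2 now gives a limit $(U,u)$, with $U$ bounded. Also $\Pi u_N\rightharpoonup u$, so $u(t)\in\ell K$ for a.e. $t$.

**Step 3. The densities control the velocity.** Fix $\tau\le T$. In this step and the next, $\iint$ and the $L^2$ norm $\|\cdot\|$ are taken over $(0,\tau)\times\Omega$. Constants may depend on $\ell$, but not on $N$ or $\tau$. We claim that
$$\limsup_N\|\nabla(u_N-u)\|\le C\limsup_N\|U_N-U\|.\tag{9}$$
Put
$$A_N(v)=\int_0^\tau a(u_N,v)-\iint\tilde P(U_N)\operatorname{div}v,\qquad\text{so that }|A_N(v)|\le C\|\nabla v\|.$$

Let $w\in C^1([0,T];X_M)$ be $\ell K$-valued, with $w(0)=u_0$. For $N\ge M$, take $\varphi=u_N-w$ in (6). The penalty term is nonnegative by (5), so
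$$\tfrac12\int_\Omega\rho_N|u_N-w|^2(\tau)+A_N(u_N-w)\le-\iint\rho_N(\partial_tw+u_N\cdot\nabla w)\cdot(u_N-w).$$
The right side converges by Lemma 2. Since $\rho$ is bounded and $u(t),w(t)\in\ell K$,
$$\Big|\int_\Omega\rho(u\cdot\nabla w)\cdot(u-w)\Big|\le C\|u\|_4\|\nabla w\|_2\|u-w\|_4\le C\|\nabla(u-w)\|_2 .$$
Therefore
$$\limsup_NA_N(u_N-u)\le C\|\nabla(u-w)\|-\iint\rho\,\partial_tw\cdot(u-w).\tag{10}$$

For $h>0$ we may take
$$w(t)=e^{-t/h}u_0+\frac1h\int_0^te^{-(t-s)/h}v(s)\,ds,$$
where $v$ is any finite convex combination of the functions $\Pi u_N$. Indeed, $w(t)$ is an average of elements of $\ell K$. By Mazur's lemma such $v$ approximate $u$ strongly in $L^2H^1_0$, so (10) also holds when $v=u$.

In that case $\partial_tw=(u-w)/h$, so the last integral in (10) is nonnegative. Moreover $w\to u$ in $L^2H^1_0$ as $h\to0$. Hence $\limsup A_N(u_N-u)\le0$. By weak convergence,
$$A_N(u_N-u)=\int_0^\tau a(u_N-u,u_N-u)-\iint\big(\tilde P(U_N)-\tilde P(U)\big)\operatorname{div}(u_N-u)+o(1).$$
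Since $a$ is coercive and $\tilde P$ is locally Lipschitz, (9) follows.

**Step 4. Strong convergence.** Let
$$d(\tau)=\limsup_N\int_\Omega|U_N-U|^2(\tau)=\limsup_N\int_\Omega\big(|U_N|^2-|U|^2\big)(\tau).$$
The densities are bounded, so (2) applies with $b=b^\sharp=|V|^2$. We have
$$\begin{aligned}|U_N|^2\operatorname{div}u_N-|U|^2\operatorname{div}u={}&(|U_N|^2-|U|^2)\operatorname{div}(u_N-u)+|U_N-U|^2\operatorname{div}u\\&+|U|^2\operatorname{div}(u_N-u)+2U\cdot(U_N-U)\operatorname{div}u .\end{aligned}$$
The integral of the second line tends to $0$. Using $\operatorname{div}u\ge-\ell$, (9) and Fatou's lemma for bounded sequences, we obtain
$$d(\tau)\le\limsup_N\big(C\|U_N-U\|\,\|\nabla(u_N-u)\|+\ell\|U_N-U\|^2\big)\le C\int_0^\tau d(t)\,dt .$$
Thus $d=0$, and $U_N\to U$ in $L^2(Q)$.

By Lemma 2 we can now pass to the limit in (7) and (8). We get $\mathcal E\le E_0+C_0/\ell$, and $\mathcal M\le C_0/\ell$ on $K$-valued finite sums $\sum\theta_j(t)e_j(x)$ with $\theta_j\in C_c^\infty([0,T))$. If $\varphi$ is as in (4), then $\varphi/2$ is a $C^1$ limit of such sums. It remains to choose $\ell\ge2C_0/\varepsilon$. ∎

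## 4. Proof of the Theorem

Write $U_0=\rho_0c_0$ with $c_0$ valued in $\Sigma$. Choose $u_{0,n}\in C_c^\infty(\Omega;\mathbb R^3)$ converging to $u_0$ in $L^2(\rho_0\,dx)$. Put
$$U_{0,n}=\rho_{0,n}c_0,\qquad\rho_{0,n}=\min\{j_n,\max\{\rho_0,1/j_n\}\},$$
where $j_n\to\infty$ so fast that $\|\rho_{0,n}-\rho_0\|_1(1+\|u_{0,n}\|_\infty^2)\to0$. Then $U_{0,n}\to U_0$ and $\rho_{0,n}u_{0,n}\to\rho_0u_0$ in $L^1$. Since $|H(U_{0,n})|\le C+|H(U_0)|$, the initial energies converge to $E_0$.

Let $(U_n,u_n)$ be given by Proposition 3 for these data and $\varepsilon=1/n$. The bounds (3) hold uniformly in $n$.

### Step 1. The pressure estimate

We show that
$$\iint_QP(U_n)(1+\rho_n)^{1/5}\le C.\tag{11}$$
Drop the index $n$. The function $b=\rho^{1/5}$ is bounded in $L^\infty L^9$, and Lemma 1 gives $\partial_tb+\operatorname{div}(bu)=\frac45b\operatorname{div}u$.

Let $\delta(x)=\operatorname{dist}(x,\mathbb R^3\setminus\Omega)$, $\zeta_h=\min\{1,(\delta/h-2)_+\}$ and $b_h=\eta_h*(\zeta_hb)$. Then
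$$\partial_tb_h=-\operatorname{div}F_h+G_h,\qquad F_h=\eta_h*(\zeta_hbu),\qquad G_h=\eta_h*\big(b\,u\cdot\nabla\zeta_h+\tfrac45\zeta_hb\operatorname{div}u\big).$$
Uniformly in $n$ and $h$, $F_h$ is bounded in $L^2L^{18/5}$ and $G_h$ is bounded in $L^2L^{18/11}$. For the latter we use $|\nabla\zeta_h|\le3/\delta$ and Hardy's inequality $\|u/\delta\|_2\le C\|\nabla u\|_2$.

Fix $\omega\in C_c^\infty(\Omega)$ with integral $1$, and set $w_h=\mathcal B(b_h-\omega\int b_h)$. Since $W^{1,18/11}\subset L^{18/5}$ and $b_h\ge0$,
$$\|w_h\|_{L^\infty W^{1,9}}+\|\partial_tw_h\|_{L^2L^{18/5}}\le C,\qquad\operatorname{div}w_h\ge-C .$$
Take $\theta\in C_c^\infty(0,T)$ with $0\le\theta\le1$ and $\int|\theta'|\le2$. The field $\theta w_h$ takes values in a fixed multiple of $K$, so $\mathcal M(\theta w_h)\le C$ by (4).

All terms of $\mathcal M(\theta w_h)$ other than the pressure term are bounded by (3), because $\frac{13}{18}+\frac5{18}=\frac89+\frac19=1$ and $W^{1,9}\subset L^\infty$. Hence $\iint\theta P(U)b_h\le C+C\iint P(U)$. Letting $h\to0$ and $\theta\to1$ gives
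$$\iint_QP(U)\rho^{1/5}\le C+C\iint_QP(U).$$
These integrals are finite, since $U$ is bounded. The last term is absorbed on the set where $\rho^{1/5}\ge2C$, and $P(U)$ is uniformly bounded elsewhere. This proves (11).

By (11) and (A), $P(U_n)$ is equi-integrable and $U_n$ is bounded in $L^2(Q)$. Lemma 2 gives a limit $(U,u)$. Since $U\in L^2(Q)$, Lemma 1 applies to it.

Pass to a subsequence with a Young measure $\sigma_{t,x}$, and write
$$\langle f\rangle=\int f\,d\sigma_{t,x},\qquad\operatorname{Cov}(f,g)=\langle fg\rangle-\langle f\rangle\langle g\rangle .$$
Then $U=\langle V\rangle$ and $\rho=\langle r\rangle$. Write $U=\rho\bar c$ with $\bar c:Q\to\Sigma$ measurable.

### Step 2. The Young measure lives on a ray

The Euclidean norm $b(V)=|V|$ is admissible and has $b^\sharp=0$. By (2), applied to $U_n$ and to $U$,
$$\iint_Q\langle|V|\rangle=\lim_n\iint_Q|U_n|=T\int_\Omega|U_0|=\iint_Q|\langle V\rangle| .$$
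So equality holds a.e. in the triangle inequality $|\langle V\rangle|\le\langle|V|\rangle$. Therefore $\sigma_{t,x}$ is supported on the ray $\{r\bar c(t,x):r\ge0\}$.

### Step 3. The effective viscous flux

For $k\in\mathbb N$ put
$$T_k(r)=\frac{kr}{k+r},\qquad L_k(r)=r\log T_k(r),\qquad\text{so that }rL_k'-L_k=T_k .$$
Let $\chi\in C^1(\mathbb R^m)$ and $b(V)=\chi(c)T_k(r)$. We claim that
$$b(U_n)\operatorname{div}u_n\rightharpoonup\langle b\rangle\operatorname{div}u+\nu^{-1}\operatorname{Cov}(b,P)\quad\text{in }L^2(Q).\tag{12}$$
The left side is bounded in $L^2$, so it suffices to identify its limits along subsequences.

Both $b$ and $b^\sharp$ are bounded. By Lemma 1, $b_n=b(U_n)$ solves $\partial_tb_n+\operatorname{div}(b_nu_n)=g_n$, and we may assume that $g_n\rightharpoonup g$ in $L^2(Q)$. By Arzelà–Ascoli, $\beta_n=b_n-\langle b\rangle$ tends to $0$ weakly-$*$ in $L^\infty(\Omega)$ for a.e. $t$.

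Since $b_n^2\le C\rho_n$, Lemma 2 shows that $z_n=b_n(u_n-u)\to0$ in $L^2(Q)$. As $z_n$ is bounded in $L^2L^6$, it also tends to $0$ in $L^2L^4$. Subtracting from the equation for $b_n$ its weak limit gives
$$\partial_t\beta_n+\operatorname{div}(\beta_nu+z_n)=g_n-g.\tag{13}$$

Let $v_n=\nabla\Delta^{-1}\beta_n$, so that $\operatorname{div}v_n=\beta_n$ and $\operatorname{curl}v_n=0$. The kernel $\nabla\Gamma$ is locally integrable, so $v_n\to0$ boundedly a.e. Also $\nabla v_n$ is bounded in $L^\infty L^p$ for $1<p<\infty$, and $\partial_tv_n\in L^2(Q)$ by (13).

For $\psi\in C_c^\infty(Q)$, the fields $\pm\psi v_n$ take values in a fixed multiple of $K$. Thus $\mathcal M_n(\psi v_n)\to0$ by (4). Use the curl–div form of $a$. Each term in which a derivative falls on $\psi$ is $v_n$ times an equi-integrable sequence, so its integral tends to $0$. What remains is
$$\iint_Q\psi\,(P(U_n)-\nu\operatorname{div}u_n)\beta_n+\iint_Q\psi\rho_nu_n\cdot(\partial_tv_n+u_n\cdot\nabla v_n)\to0 .$$
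This gives (12) once we show that the second integral tends to $0$. With $\mathcal R=\nabla\Delta^{-1}\operatorname{div}$, equation (13) yields
$$\partial_tv_n+u_n\cdot\nabla v_n=\nabla\Delta^{-1}(g_n-g)+(u_n-u)\cdot\nabla v_n-\mathcal Rz_n+\big[u\cdot\nabla v_n-\mathcal R(\beta_nu)\big].$$
Each of the four terms contributes $o(1)$:

* The first, multiplied by $\psi$, tends weakly to $0$ in $L^2H^1_0$, while $\rho_nu_n$ converges strongly in $L^2H^{-1}$.
* For the second, use Cauchy–Schwarz. We have $\iint\rho_n|u_n-u|^2\to0$, and $\iint\rho_n|u_n|^2|\nabla v_n|^2\le C$ by (3).
* The third tends to $0$ in $L^2L^4$, while $\rho_nu_n$ is bounded in $L^2L^{18/13}\subset L^2L^{4/3}$.
* The fourth also tends to $0$ in $L^2L^4$. It is linear in $u$, with norm at most $C\|u\|_{L^2L^6}$, so by density it suffices to check this with $u$ replaced by $w\in C_c^\infty(Q;\mathbb R^3)$. It then equals
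$$\int_\Omega\nabla^2\Gamma(x-y)\,\big(w(t,x)-w(t,y)\big)\,\beta_n(t,y)\,dy .$$
The kernel is $O(|x-y|^{-2})$, hence integrable in $y$. The integral therefore tends to $0$ boundedly a.e.

This proves (12).

### Step 4. The Young measure is a Dirac mass

Apply (2) with the admissible function $\chi(c)L_k(r)$ to $U_n$ and to $U$. Subtract and let $n\to\infty$, weakly in $\tau$. The initial terms cancel, since $U_{0,n}\to U_0$ in $L^1$. By Step 2 and (12), for a.e. $\tau$,
$$\int_\Omega\chi(\bar c)\big(\langle L_k\rangle-L_k(\rho)\big)(\tau)=\int_0^\tau\!\!\int_\Omega\chi(\bar c)\Big[\big(T_k(\rho)-\langle T_k\rangle\big)\operatorname{div}u-\nu^{-1}\operatorname{Cov}(T_k,P)\Big].\tag{14}$$

For $\kappa\in\mathbb N$, let $\Sigma_\kappa$ be the set of $c\in\Sigma$ for which $P(rc)+\kappa T_1(r)$ is nondecreasing in $r$. This set is closed, so its indicator is a bounded pointwise limit of smooth functions. Hence (14) holds for $\chi=\mathbf 1_{\Sigma_\kappa}$. Fix this choice and put
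$$D=\langle r\log r\rangle-\rho\log\rho\ge0,\qquad D\in L^1(Q).$$

Two nondecreasing functions of one variable have nonnegative covariance. The functions $T_k$ and $r-T_k$ are nondecreasing. So by Step 2, wherever $\bar c\in\Sigma_\kappa$,
$$-\operatorname{Cov}(T_k,P)\le\kappa\operatorname{Cov}(T_k,T_1)\le\kappa\operatorname{Cov}(r,T_1)=\kappa\Big\langle\frac{(r-\rho)^2}{(1+r)(1+\rho)}\Big\rangle\le2\kappa D .$$
For $\rho>0$, the last step is Taylor's inequality $r\log(r/\rho)-r+\rho\ge(r-\rho)^2/(2\max\{r,\rho\})$. For $\rho=0$ all terms vanish.

Now let $k\to\infty$ in (14). Both $T_k(\rho)$ and $\langle T_k\rangle$ are nonnegative and increase to $\rho\in L^2(Q)$. The term containing $\operatorname{div}u$ therefore tends to $0$ by dominated convergence. Also $-1\le L_k\uparrow r\log r$. We obtain
$$\int_\Omega\chi(\bar c)D\,(\tau)\le\frac{2\kappa}\nu\int_0^\tau\!\!\int_\Omega\chi(\bar c)D\qquad\text{for a.e. }\tau .$$
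By Gronwall's lemma, $D=0$ a.e. on $\{\bar c\in\Sigma_\kappa\}$. By (B) the sets $\Sigma_\kappa$ cover $\Sigma$, so $D=0$ a.e. Strict convexity of $r\log r$ and Step 2 give $\sigma_{t,x}=\delta_{U(t,x)}$.

### Step 5. Conclusion

We now have $U_n\to U$ in measure, and $P(U_n)\to P(U)$ in $L^1(Q)$ by equi-integrability. For $\varphi\in C_c^\infty([0,T)\times\Omega;\mathbb R^3)$, both $\pm\varphi$ take values in a multiple of $K$. So (4) and Lemma 2 give $\mathcal M(\varphi)=\lim\mathcal M_n(\varphi)=0$. This extends to $C^1_c$ by density. Lemma 2 gives $\mathcal E\le E_0$, and (11) passes to the limit by Fatou's lemma. ∎

## 5. The theorems of Novotný–Pokorný and Wen

**Corollary 4.** *Suppose, in addition to (A) and (B), that for some exponents $p_i\ge9/5$*
$$C^{-1}\sum V_i^{p_i}-C\le P(V)\le C\sum V_i^{p_i}+C\qquad(V\in\mathcal C).\tag{15}$$
*Then the Theorem applies to all $\mathcal C$-valued data with $(U_0)_i\in L^{p_i}$ and $\rho_0|u_0|^2\in L^1$. The solution satisfies*
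$$U_i\in C_w([0,T];L^{p_i}),\qquad\rho u\in C_w([0,T];L^{9/7}),\qquad P(U)\in L^\infty L^1\cap L^q(Q)\ \text{ for some }q>1 .$$
*The energy inequality remains true if $H$ is replaced by $H+r\chi(c)$, for any Borel function $\chi:\Sigma\to(-\infty,\infty]$ that is bounded below.*

*Proof.* Since $r\int_1^r(zc_i)^pz^{-2}dz=(V_i^p-rc_i^p)/(p-1)$, the function $H$ also obeys (15). Thus $E_0<\infty$, $U_i\in L^\infty L^{p_i}$ and $P(U)\in L^\infty L^1$. Weak continuity in time follows from these bounds, (3) and the equations.

With $p=\max p_i$ we have $P^{1+1/(5p)}\le CP\,(1+r)^{1/5}$, which gives the $L^q$ bound.

Finally, by (2), $\int\rho\chi(\bar c)$ is independent of time for smooth $\chi$. So the image of the measure $\rho(t)\,dx$ under $\bar c(t)$ is independent of $t$. This proves the last assertion. ∎

### The main theorem of [NP]

Here $U=(R,Z)$ and $\mathcal C=\{R\ge0,\ \underline aR\le Z\le\overline aR\}$, where $0\le\underline a<\overline a<\infty$. The exponents satisfy $\gamma\ge9/5$ and $\beta>0$. Hypotheses (H3) and (H4) of [NP] include the following three conditions.

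* **Growth.** On $\mathcal C$, $\underline C(R^\gamma+Z^\beta-1)\le P\le\overline C(R^\gamma+Z^\beta+1)$. Since $Z\le\overline aR$, this gives (15) with $p_1=\gamma$ and $p_2=\max\{\gamma,\beta\}$.
* **Regularity.** The pressure is nonnegative, separately continuous, $C^1$ in the open quadrant, and zero at the origin. In the cone, $|\partial_ZP|$ is bounded by a sum of powers of $R$, and $P\le CR^\alpha$ for $R<1$, with $\alpha>0$. The first bound gives joint continuity at points $(R,0)\in\mathcal C$ with $R>0$. The second gives it at the origin. So (A) holds.
* **Decomposition.** For each $s\in[\underline a,\overline a]$, the function $R\mapsto P(R,sR)$ is a nondecreasing function minus a compactly supported $C^2$ function on $[0,\infty)$. This gives (B).

Hypotheses (H1) and (H2) are the conditions on the data in Corollary 4, with initial momentum $\rho_0u_0$. The free energy used in [NP] is
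$$R\int_1^R\frac{P(s,sZ/R)}{s^2}\,ds=H(rc)-r\int_1^{1/c_1}\frac{P(zc)}{z^2}\,dz .$$
Since $c_1\ge1/(1+\overline a)$, it has the form allowed in Corollary 4. **This proves [NP, Theorem 1] with all its conclusions.**

We did not use hypothesis (H5), the restrictions on the powers in the bound for $\partial_ZP$, any uniformity in $s$ of the decomposition, the extra hypothesis at $\gamma=9/5$, or smoothness of $\partial\Omega$.

The many-species theorem in the last section of [NP] follows in the same way. One takes $\mathcal C=\{R\ge0,\ \underline a_iR\le Z_i\le\overline a_iR\}$ and the exponents $\gamma$ and $\max\{\gamma,\beta_i\}$. Continuity of $P$ is assumed there.

### The algebraic pressure closure

In [NP, Theorem 2] one seeks $\alpha\in[0,1]$ and $\varrho_\pm\ge0$ with
$$R=\alpha\varrho_+,\qquad Z=(1-\alpha)\varrho_-,\qquad P=P_+(\varrho_+)=P_-(\varrho_-).$$
The cone is as above, $\gamma^+\ge9/5$ and $\gamma^->0$. We use only the following consequences of the hypotheses on the pressure laws. The $P_\pm$ are increasing homeomorphisms of $[0,\infty)$ with $P_\pm(s)\le C(1+s^{\gamma^\pm})$, and $P_\pm(s)\ge C^{-1}s^{\gamma^\pm}-C$ whenever $\gamma^\pm>1$.

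Put $P(0,0)=0$. Otherwise define $P(R,Z)$ by
$$\frac R{P_+^{-1}(P)}+\frac Z{P_-^{-1}(P)}=1 .$$
The left side is continuous and decreases strictly from $\infty$ to $0$ as $P$ increases. So $P$ is well defined, continuous away from $0$, and increasing on rays. Both fractions are at most $1$ and one is at least $1/2$. Hence
$$\max\{P_+(R),P_-(Z)\}\le P(R,Z)\le\max\{P_+(2R),P_-(2Z)\}.$$
Thus (A), (B) and (15) hold, with $p_1=\gamma^+$ and $p_2=\max\{\gamma^+,\gamma^-\}$. Data that obey the closure relation and have $\varrho_{+,0}\in L^{\gamma^+}$ satisfy $P(U_0)\in L^1$, so Corollary 4 applies.

Set $\varrho_\pm=P_\pm^{-1}(P(U))$ and $\alpha=R/\varrho_+$, with $\alpha=0$ on the vacuum. This is the required solution. The energy inequality holds with the finite nonnegative function $H+C$. It also holds with the function displayed in [NP, Theorem 2], which is $H+r\int_0^1P(zc)z^{-2}dz$.

Since $P_\pm(\varrho_\pm)\in L^\infty L^1$, we have $\varrho_+\in L^\infty L^1$. We also have $\varrho_-\in L^\infty L^1$ if $P_-$ grows at least linearly.

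**A correction.** The definition of solution in [NP] asks for $\varrho_-\in L^\infty L^1$ without this growth condition, and that cannot hold in general. The laws $P_+(s)=s+s^2$ and $P_-(s)=s^{9/10}$ meet the hypotheses of [NP, Theorem 2]. Take $\underline a=0$, $\alpha_0=1$ and $\varrho_{+,0}\in L^2\setminus L^{20/9}$. Every solution has $\varrho_-\ge R^{20/9}$, so $\varrho_-\in L^\infty L^1$ would force $R(0)\in L^{20/9}$. For sublinear $P_-$, the requirement should read $P_-(\varrho_-)\in L^\infty L^1$.

### Wen's theorem

Take $\mathcal C=[0,\infty)^2$ and $\gamma^\pm\ge9/5$. Let $P=R^{\gamma^+}+Z^{\gamma^-}$, or let $P$ be the closure pressure for $P_\pm(s)=A_\pm s^{\gamma^\pm}$. Then (A), (B) and (15) hold. Corollary 4 and Lemma 1 give the existence theorem of [W].
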